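\documentclass[10pt]{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem*{df*}{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\m}{\mathbf{m}}
\newcommand{\Kh}{\mathrm{Kh}'}
\DeclareMathOperator{\Tor}{Tor}

\title{Odd Khovanov homology detects split links over every field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first homology of the branched double cover of a link acts on its reduced odd Khovanov homology. Over an arbitrary field, we determine which classes act freely and conclude that the action detects split links. This extends a theorem of Lipshitz--Sarkar from characteristic two to all characteristics.
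\end{abstract}

\section{Introduction}

Module structures on link homology record how the components of a link are entangled. Hedden--Ni \cite{HN13} proved that the Khovanov module over $\F_2$ detects unlinks, and Lipshitz--Sarkar \cite{LS22} proved that it detects split links. Odd Khovanov homology \cite{ORS13} agrees with Khovanov homology over $\F_2$. In other characteristics it is a different invariant, and much less is known about what it detects. In this paper we settle the question of whether its module structure detects split links.

Let $L$ be a link in $S^3$ with branched double cover $\Sigma(L)$, let $\F$ be a field, and let $\Kh(L;\F)$ be the reduced odd Khovanov homology of $L$. Migdail--Wehrli \cite{MW26} recently showed that $\Kh(L;\F)$ is a module over the exterior algebra of $H_1(\Sigma(L);\F)$. We recall the construction in Section~\ref{sec:prelim}. Each class $\gamma$ acts by an endomorphism of square zero, and we say that $\gamma$ \textit{acts freely} if the resulting $\F[X]/X^2$-module is free.

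\begin{thm}\label{thm:split}
Let $L$ be a link in $S^3$ and let $\F$ be any field. Then $L$ is split if and only if some class in $H_1(\Sigma(L);\F)$ acts freely on $\Kh(L;\F)$.
\end{thm}

\begin{rem}
The theorem cannot be deduced from its mod $2$ case by changing coefficients. A square-zero endomorphism of a lattice can act freely over $\Q$ and vanish mod $2$. Moreover, odd Khovanov homology often has torsion, including odd torsion \cite{Shu11}.
\end{rem}

Theorem~\ref{thm:split} follows from a description of all the classes that act freely.

\begin{thm}\label{thm:main}
A class $\gamma\in H_1(\Sigma(L);\F)$ acts freely on $\Kh(L;\F)$ if and only if $\Sigma(L)$ contains an embedded $2$-sphere whose intersection number with $\gamma$ is nonzero in $\F$.
\end{thm}

\begin{rem}
Suppose that $L$ is the split union of $t$ non-split links. The classes that do not act freely then form a linear subspace of codimension $t-1$, so the module determines $t$.

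If $L$ has two components, the difference of basepoints on the two components of any diagram gives a class that is nonzero mod $2$. Hence this one class acts freely on $\Kh(L;\Q)$ exactly when $L$ is split. Over $\F_2$, the same observation gives another proof of the theorem of Lipshitz--Sarkar.
\end{rem}

The proofs in \cite{HN13,LS22} follow the module structure through a spectral sequence to Heegaard Floer homology over $\F_2$. We use only an inequality of ranks, due to Scaduto \cite{Sca15}, between odd Khovanov homology and framed instanton homology $I^\#$. Attach $k$ bands to $L$, each with about $m$ half-twists. If a linear combination of the classes of the bands acts freely, we show that the odd Khovanov homology of the resulting link has dimension $O(m^{k-1})$. The following theorem supplies a competing lower bound of order $m^k$.

\begin{thm}\label{thm:growth}
Let $c_1\cup\cdots\cup c_k$ be a framed link in a closed connected oriented irreducible $3$-manifold $Y$. For $\m=(m_1,\ldots,m_k)$, let $Y(\m)$ be the result of surgery with coefficients $-m_1,\ldots,-m_k$. There is a constant $a>0$ such that
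\[
\dim I^\#(Y(\m))\ \ge\ a\,m_1\cdots m_k
\]
whenever all the $m_j$ are sufficiently large and $Y(\m)$ is a rational homology sphere.
\end{thm}

The relation between freeness and the growth of resolutions comes from the theory of rank varieties; see \cite{AAH00} for exterior algebras. Twisting a band between the two halves of a split link is known to preserve the ranks of knot Floer homology and Khovanov homology \cite{HW18,Wan22}. To prove Theorem~\ref{thm:growth}, we combine the symplectic embeddings of Kronheimer--Mrowka \cite{KM04} with a theorem of Sivek \cite{Siv15}. The idea of bounding Floer homology from below by counting fillings with different Chern classes is due, for Stein fillings, to Plamenevskaya \cite{Pla04} and Baldwin--Sivek \cite{BS18}, following Lisca--Mati\'c \cite{LM97}. See also \cite{Wan23} for split link detection by $\mathfrak{sl}(P)$ homology in characteristic $P$.

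\section{Preliminaries}\label{sec:prelim}

We refer to \cite{ORS13} for odd Khovanov homology and to \cite{Don02,Sca15} for instanton homology. Khovanov complexes have coefficients in $\F$, and instanton homology has complex coefficients. We first fix notation.

\begin{df*}[The reduced odd complex]
Let $D$ be a link diagram with an arrow chosen at each crossing. For a vertex $v$ of the cube of resolutions, let $V_v$ be the space of linear combinations of the circles of the resolution whose coefficients sum to zero. Set $C(D)=\bigoplus_v\Lambda^*V_v$.

An edge of the cube that merges two circles is assigned the map induced by identifying them. An edge that splits a circle into $a_1$ and $a_2$, ordered by the arrow, is assigned the injective map
\[
\omega\mapsto(a_1-a_2)\wedge\tilde\omega,
\]
where $\tilde\omega$ is any preimage of $\omega$ under the identification of $a_1$ with $a_2$.

The differential is the sum of these maps with signs given by an \textit{edge assignment}. The product of the four signs around a square face is prescribed by the configuration of circles and oriented surgery arcs of that face. There are two conventions for the faces on which both composites vanish, and we fix one of them. The homology of $C(D)$ is $\Kh(L;\F)$.
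\end{df*}

Let $E(D)$ be the space of linear combinations of the edges of $D$ whose coefficients sum to zero. A circle without crossings counts as an edge. Sending each edge to the circle that contains it gives a map $E(D)\to V_v$ for every $v$. For $x\in E(D)$, the operator $\omega\mapsto\omega\wedge x$ commutes with all merges and splits. Thus $C(D)$ is a complex of right $\Lambda^*E(D)$-modules.

These operators are the dot maps of \cite{Man14,MW26}. Writing them as signed left multiplications changes them only by a sign in each quantum grading, which does not affect freeness.

Two edges $p,q$ of $D$ can be joined by an arc whose interior lies on one side of the projection plane, the side being determined by the convention fixed above. The preimage of this arc is a loop in $\Sigma(L)$. Sending $q-p$ to its class gives the usual surjection $E(D)\to H_1(\Sigma(L);\F)$, whose kernel is spanned by the Fox coloring relations.

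\begin{thm}[\cite{MW26}]\label{thm:MW}
The action of $E(D)$ on $\Kh(L;\F)$ factors through $H_1(\Sigma(L);\F)$. The resulting module over $\Lambda^*H_1(\Sigma(L);\F)$ is an invariant of $L$.
\end{thm}

\begin{df*}[Twisted bands]
Let $b_1,\ldots,b_k$ be disjoint arcs in the projection plane that meet $D$ only at their endpoints, away from the crossings. If $b_j$ runs from the edge $p_j$ to the edge $q_j$, put $x_j=q_j-p_j\in E(D)$.

For positive integers $\m=(m_1,\ldots,m_k)$, let $D(\m)$ be the diagram obtained by band surgery along every $b_j$, using a band with $m_j$ half-twists. The handedness is chosen so that the $1$-resolution of each new crossing severs its band. Let $L(\m)$ be the link that $D(\m)$ represents.
\end{df*}

\begin{rem}\label{rem:surgery}
By the Montesinos trick \cite{Mon75}, $\Sigma(L(\m))$ is obtained from $\Sigma(L)$ by integral surgery on the preimages of the arcs $b_j$. Frame these knots using the untwisted bands. All the half-twists have the same handedness, so for one of the two orientations of $\Sigma(L)$ the surgery coefficients are $-m_1,\ldots,-m_k$.
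\end{rem}

\begin{lem}\label{lem:parity}
If $L\cup b_1\cup\cdots\cup b_k$ is connected, then there is a choice of parities of the $m_j$ for which $L(\m)$ is a knot.
\end{lem}
\begin{proof}
Choose the parities to minimize the number of components. If the two sides of a band lay on different components, changing the parity of that band would merge them. So the two sides of each band lie on a single component. The connectedness hypothesis now implies that there is only one component.
\end{proof}

We next state the results that we need from gauge theory and symplectic topology. Let $w$ be the line bundle on $Y\#T^3$ dual to a circle factor of $T^3$. The $\Z/8$-graded instanton group $I_*(Y\#T^3)_w$ has dimension $2\dim I^\#(Y)$. This number does not depend on the orientation of $Y$.

\begin{thm}[\cite{Sca15}]\label{thm:Scaduto}
For every link $L$, we have $\dim_\F\Kh(L;\F)\ge\dim I^\#(\Sigma(L))$. The dimension of $I^\#$ is multiplicative under connected sum, equals $2$ for $S^1\times S^2$, and is at least $|H_1(Y;\Z)|$ for a rational homology sphere $Y$.
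\end{thm}

Scaduto's spectral sequence gives the first inequality over $\Q$, and the universal coefficient theorem then gives it over every $\F$.

A boundary component of a symplectic $4$-manifold is \textit{weakly convex} if it has a positive contact structure on whose planes the symplectic form is positive.

\begin{thm}[\cite{Gab83,ET98,Bow16,KR17}]\label{thm:foliation}
If $Y$ is closed, oriented, and irreducible with $b_1(Y)>0$, then $[-1,1]\times Y$ has a symplectic form for which both boundary components are weakly convex.
\end{thm}

\begin{thm}[\cite{Eli04,Etn04,KM04}]\label{thm:cap}
A weakly convex boundary component of a compact symplectic $4$-manifold can be closed off by a compact manifold $C$ over which the symplectic form extends. One may take $H_1(C;\Z)=0$.
\end{thm}

The last assertion is arranged in \cite{KM04}. The cap consists of a $2$-handle and a Lefschetz fibration over a disc whose vanishing cycles generate the first homology of the fiber.

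A \textit{tight surface} in a $4$-manifold is a closed connected oriented embedded surface of genus $g\ge2$ and self-intersection $2g-2$. We write $D^w_W$ for the Donaldson invariant of $W$ and $\mathrm{pt}$ for the point class.

\begin{thm}[\cite{KM95}, {\cite[Theorem 1.1]{Siv15}}]\label{thm:Donaldson}
Let $(W,\Omega)$ be a closed symplectic $4$-manifold with $H_1(W;\Z)=0$ and $b^+(W)>1$. Assume that $[\Omega]$ is rational and that $W$ contains a tight surface. For every $w\in H^2(W;\Z)$ and $h\in H_2(W;\R)$,
\[
D^w_W\big((1+\tfrac12\mathrm{pt})e^h\big)=e^{h\cdot h/2}\sum_K a_Ke^{K\cdot h},
\]
where $K$ ranges over the finite set of basic classes and the constants $a_K$ are nonzero. The canonical class $K_\Omega$ is basic, and every other basic class satisfies $K\cdot[\Omega]<K_\Omega\cdot[\Omega]$.
\end{thm}

Here the tight surface implies simple type, as in \cite{KM04}, and the formula is the structure theorem of \cite{KM95}. Sivek states the inequality as $|K\cdot[\Omega]|\le K_\Omega\cdot[\Omega]$, with equality only for $K=\pm K_\Omega$. Applying this to nearby rational symplectic forms shows that $K_\Omega\cdot[\Omega]>0$ unless $K_\Omega=0$, which gives the form above.

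\begin{thm}[\cite{BD95,Don02}]\label{thm:gluing}
Let $W=W^-\cup_MW^+$ be a closed oriented $4$-manifold with $b^+(W)>1$, where $M$ is connected. Suppose that $w$ has odd degree on some closed oriented surface in $M$. If $z^\pm$ are polynomials in the point and surface classes of $W^\pm$, then up to an overall nonzero constant,
\[
D^w_W(z^-z^+)=\langle\psi^-(z^-),\psi^+(z^+)\rangle .
\]
The relative invariant $\psi^-$ takes values in $I_*(M)_w$ and depends only on $(W^-,w|_{W^-})$, and $\psi^+$ takes values in the dual space.
\end{thm}

We end this section with an estimate from homological algebra.

\begin{lem}\label{lem:algebra}
Let $\Lambda$ be the exterior algebra of a $k$-dimensional vector space over $\F$, and let $H$ be a nonzero finite-dimensional right $\Lambda$-module. Let $R$ be a cochain complex of finitely generated free left $\Lambda$-modules supported in degrees $0,\ldots,N$. Then
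\[
\dim H^*(H\otimes_\Lambda R)\le\dim H\cdot\dim H^*(R)\cdot\binom{N+k}{k}.
\]
If an element $x\in\Lambda$ of degree one acts freely on $H$, then the binomial coefficient may be replaced by $\binom{N+k-1}{k-1}$.
\end{lem}
\begin{proof}
There is a spectral sequence converging to $H^*(H\otimes_\Lambda R)$ in which $\Tor_i^\Lambda(H,H^j(R))$ contributes to degree $j-i$. Only terms with $i\le N$ can survive. Every composition factor of a finite-dimensional $\Lambda$-module is $\F$, so
\[
\dim H^*(H\otimes_\Lambda R)\le\dim H^*(R)\cdot\sum_{i=0}^N\dim\Tor^\Lambda_i(H,\F).
\]
For the same reason, $\dim\Tor_i^\Lambda(H,\F)\le\dim H\cdot\dim\Tor_i^\Lambda(\F,\F)$. The last factor is the number of monomials of degree $i$ in $k$ commuting variables. Summing over $i$ proves the first claim.

Suppose that $x$ acts freely. The quotient $\Lambda'=\Lambda/(x)$ is an exterior algebra on $k-1$ generators. Since $\Lambda$ is free over $\F[x]/x^2$, we have
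\[
\Tor_i^\Lambda(H,\Lambda')=\Tor_i^{\F[x]/x^2}(H,\F)=0\qquad\text{for }i>0.
\]
Hence $\Tor^\Lambda_i(H,\F)=\Tor_i^{\Lambda'}(H/Hx,\F)$, and the same count applies with $k-1$ variables.
\end{proof}

\section{Main results}

We prove the upper bound first, then Theorem~\ref{thm:growth}, and finally compare the two.

\begin{lem}\label{lem:upper}
Let $D$ and $b_1,\ldots,b_k$ be as in Section~\ref{sec:prelim}, and put $N=m_1+\cdots+m_k$. If some linear combination of $x_1,\ldots,x_k$ acts freely on $\Kh(L;\F)$, then
\[
\dim\Kh(L(\m);\F)=O(N^{k-1}).
\]
\end{lem}
\begin{proof}
A vertex of the cube of $D(\m)$ is a pair $(v,S)$, where $v$ is a vertex of the cube of $D$ and $S$ is the set of new crossings that receive the $1$-resolution. Let $S_j$ be the part of $S$ in the $j$th band. The vertices at which every $S_j$ is nonempty span a subcomplex $C_0\subset C(D(\m))$. We will identify $C_0$ with a tensor product.

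Let $\Lambda$ be the exterior algebra on symbols $X_1,\ldots,X_k$. It acts on $C(D)$ from the right by $X_j\mapsto x_j$. Introduce a variable $u_i$ for each new crossing $i$, and set
\[
R=\bigoplus_{S\,:\ \text{all }S_j\ne\emptyset}\Lambda^*\langle u_i:i\in S\rangle ,
\]
with the summand $S$ in degree $|S|$. The differential $d_R$ maps the summand $S$ to each summand $S\cup\{i\}$, for $i\notin S$, by $\eta\mapsto\eta\wedge u_i$. Let $X_j$ act on the summand $S$ as left multiplication by $\sum_{i\in S_j}u_i$. This commutes with $d_R$ because $u_i\wedge u_i=0$. The $k$ sums are linearly independent, so $R$ is a complex of free $\Lambda$-modules.

We claim that $\dim H^*(R)=2^k$. A basis of $R$ is indexed by pairs $I\subset S$, where $I$ specifies a monomial, and $d_R$ preserves $B=S\setminus I$. For fixed $B$, we obtain a tensor product of $k$ complexes, one for each band.
\begin{itemize}
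\item If $B_j\neq\emptyset$, the $j$th factor is the exterior algebra on the variables of the band outside $B_j$, and its differential is multiplication by their sum. It is acyclic unless $B_j$ is the whole band, in which case it is one-dimensional.
\item If $B_j=\emptyset$, the $j$th factor is the positive-degree part of such an acyclic complex. Its homology is one-dimensional.
\end{itemize}
This proves the claim.

When all the $S_j$ are nonempty, the resolution $(v,S)$ consists of the resolution $v$ of $D$ together with $|S_j|-1$ small circles in the $j$th band. For $i\in S_j$, interpret $u_i$ as the circle just after the crossing $i$ minus the circle just before it, in the direction of $b_j$. Then $\sum_{i\in S_j}u_i=x_j$, and $V_{(v,S)}$ is the quotient of $V_v\oplus\langle u_i:i\in S\rangle$ by these $k$ relations. Therefore $\omega\otimes\eta\mapsto\omega\wedge\eta$ is an isomorphism of vector spaces
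\[
C(D)\otimes_\Lambda R\longrightarrow C_0.
\]
Under this isomorphism, the map of an edge at an old crossing is, up to sign, the corresponding edge map of $C(D)$ tensored with the identity. An edge at a new crossing $i$ is a split, and its map is $\pm u_i\wedge(\,\cdot\,)$.

We now check the signs, assuming that the characteristic is not two. Let $\theta$ act on exterior degree $e$ at the vertex $(v,S)$ by $(-1)^{e-s}$, where $s$ is the number of splits along any directed path from the initial vertex of the cube to $(v,S)$. Then $\theta$ commutes with every edge map. Consider the differential
\[
\partial=d_{C(D)}\otimes1+(-1)^{|v|}\,\theta\circ(1\otimes d_R).
\]
It is conjugate to the tensor product differential, by rescaling the $(-1)$-eigenspace of $\theta$ by $(-1)^{|S|}$. On each edge, $\partial$ agrees with the differential of $C_0$ up to a sign depending only on that edge.

These signs form a cocycle. On a face involving two old crossings, both differentials come from edge assignments, and the face has the same configuration in $D(\m)$ as in $D$. On any other face, the composites are nonzero and both differentials square to zero. The vertices of $C_0$ span a union of faces of the cube that all contain the terminal vertex. This union is contractible, so the cocycle is a coboundary. Thus $C_0\cong C(D)\otimes_\Lambda R$ as complexes.

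Filtering by $|S|$ and using the freeness of $R$, we obtain
\[
\dim H^*(C_0)\le\dim H^*\big(\Kh(L;\F)\otimes_\Lambda R\big).
\]
By Lemma~\ref{lem:algebra}, this is $O(N^k)$ for any diagram with $k$ arcs, and it is $O(N^{k-1})$ under our hypothesis.

Finally, filter $C(D(\m))$ by the size of the set $J=\{j:S_j=\emptyset\}$. The associated graded complex has one summand for each $J$, and the summand for $J=\emptyset$ is $C_0$. For $J\ne\emptyset$, let $D_J$ be obtained from $D$ by untwisted band surgery along the arcs in $J$. The summand for $J$ is the complex $C_0$ associated to $D_J$ and the remaining $k-|J|$ arcs. Its homology therefore has dimension $O(N^{k-|J|})$. Adding these $2^k$ bounds proves the lemma.
\end{proof}

The next lemma converts a family of symplectic fillings into a lower bound for $I^\#$.

\begin{lem}\label{lem:fillings}
Let $X$ be a compact connected oriented $4$-manifold with $H_1(X;\Z)=0$ and $b^+(X)>1$ whose boundary is a rational homology sphere. Suppose that $X$ contains a tight surface and an embedded torus $T$ with $T\cdot T=0$, and that $\sigma\cdot T=1$ for some $\sigma\in H_2(X;\Z)$. Let $\omega_1,\ldots,\omega_n$ be symplectic forms on $X$ with weakly convex boundary such that
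\begin{enumerate}
\item[(a)] the classes $[\omega_r]$ are all equal and vanish on $T$;
\item[(b)] their canonical classes have pairwise distinct restrictions to $T^\perp\subset H_2(X;\R)$.
\end{enumerate}
Then $\dim I^\#(\partial X)\ge n/2$.
\end{lem}
\begin{proof}
By Theorem~\ref{thm:cap}, extend each $\omega_r$ to a symplectic form $\Omega_r$ on a closed manifold $W_r=X\cup C_r$ with $H_1(W_r;\Z)=0$. Let $K_r$ be its canonical class. Since $\partial X$ is a rational homology sphere, there is an orthogonal decomposition
\[
H_2(W_r;\R)=H_2(X;\R)\oplus H_2(C_r;\R).
\]
By (a), the Poincar\'e dual of $[\Omega_r]$ has the form $h_0+g_r$, where $h_0\in T^\perp$ does not depend on $r$. Nondegeneracy is an open condition and there are only finitely many $r$. We may therefore perturb the forms so that $h_0$ and all the $g_r$ are rational, keeping $h_0$ in $T^\perp$ and independent of $r$. The classes $K_r$ do not change.

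Let $X^-$ be obtained from $X$ by removing a neighborhood of the union of $T$ and an arc from $T$ to $\partial X$. Then $\partial X^-=\partial X\#T^3$, and the image of $H_2(X^-;\R)$ in $H_2(X;\R)$ is $T^\perp$. Let $w$ be dual to $\sigma$. Its restriction to $X^-$ is independent of $r$, and its restriction to $\partial X^-$ is the bundle used to define $I^\#(\partial X)$.

Let $\psi^-$ be the relative invariant of $X^-$. Let $\mathcal V$ be the space of formal power series on $H_2(X^-;\R)$ of the form
\[
h\longmapsto e^{-h\cdot h/2}\,\langle\psi^-(e^h),\phi\rangle,
\]
where $\phi$ ranges over the dual of $I_*(\partial X^-)_w$. Then $\dim\mathcal V\le2\dim I^\#(\partial X)$. It suffices to find $n$ linearly independent elements of $\mathcal V$.

Evaluate the formula of Theorem~\ref{thm:Donaldson} for $W_r$ at $h+tg_r$. Apply Theorem~\ref{thm:gluing} along $\partial X^-$, with the point class and $g_r$ placed in $C_r$. After division by $e^{(h\cdot h+t^2g_r\cdot g_r)/2}$, we find that the coefficient of each power of $t$ in
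\[
\sum_Ka_Ke^{K\cdot h}e^{tK\cdot g_r}
\]
belongs to $\mathcal V$. Here $K$ ranges over the basic classes of $W_r$. Inverting a Vandermonde matrix shows that $\mathcal V$ contains
\[
f_r(h)=\sum_{K\,:\ K\cdot g_r=K_r\cdot g_r}a_Ke^{K\cdot h}.
\]
By Theorem~\ref{thm:Donaldson}, the class $K_r$ occurs in this sum with nonzero coefficient, and every other class in it satisfies $K\cdot h_0<K_r\cdot h_0$.

Suppose that $\sum\lambda_rf_r=0$ is a nontrivial relation. Among the indices with $\lambda_r\neq0$, choose $r$ to maximize $K_r\cdot h_0$. Regard all the terms as exponential functions on $T^\perp$, which contains $h_0$. By maximality, the only terms that could equal $e^{K_r\cdot h}$ are those of the form $e^{K_{r'}\cdot h}$, and (b) then forces $r'=r$. This contradicts the linear independence of distinct exponentials.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:growth}]
Suppose first that $b_1(Y)=0$, and let $A$ be the rational linking matrix of the framed link. Then
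\[
|H_1(Y(\m);\Z)|=|H_1(Y;\Z)|\cdot|\det(A-\operatorname{diag}(\m))|.
\]
This is at least $\frac12m_1\cdots m_k$ when all the $m_j$ are large, so the result follows from Theorem~\ref{thm:Scaduto}.

Now suppose that $b_1(Y)>0$. Apply Theorem~\ref{thm:foliation} and close off the boundary component $-Y$ using Theorem~\ref{thm:cap}. This gives a weak symplectic filling $(Z,\omega)$ of a contact structure $\xi=\ker\alpha$ on $Y$, with $H_1(Z;\Z)=0$. Make the knots $c_j$ Legendrian. Let $U\subset Y$ be the disjoint union of tubular neighborhoods of these knots and one Darboux ball.

We arrange that the filling is strong along $U$ by a standard modification of the collar \cite{Eli04,NW11}. Since $H^2(U;\R)=0$, we may write $\omega|_Y=\omega_0+d\beta$ with $\omega_0$ zero on $U$. Extend $Z$ by a long collar, with coordinate $t\ge0$, carrying the form
\[
\omega_0+d(\rho(t)\beta)+d(t\alpha).
\]
Here $\rho$ equals $1$ until $t$ is large and then decreases slowly to $0$. This form is symplectic and the new boundary is weakly convex. Near $U$ the form is $d(t\alpha)$. We can thus attach Weinstein handles \cite{Wei91} along Legendrian links in $U$, and the boundary remains weakly convex.

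In the Darboux ball, attach handles along a right-handed trefoil with $\mathrm{tb}=1$, a meridian of it with $\mathrm{tb}=-1$, and a distant $(2,5)$ torus knot with $\mathrm{tb}=3$. Capping off Seifert surfaces in the ball gives a torus $T$ of square zero, a class $\sigma$ with $\sigma\cdot T=1$, and a genus two surface of square $2$. The last surface is tight, and these three classes span a subspace with $b^+=2$. The area of $T$ is zero by Stokes' theorem, because the trefoil is Legendrian and the core of its handle is Lagrangian.

Let $\tau_j$ be the contact framing of $c_j$ relative to the given framing. Stabilize $c_j$ inside $U$ a total of $\tau_j+m_j-1$ times, with $r_j$ of the stabilizations positive, and attach a Weinstein handle along the result. The framing of this handle is $-m_j$. The choices of $r=(r_1,\ldots,r_k)$ give
\[
n=\prod_{j=1}^k(\tau_j+m_j)
\]
symplectic forms $\omega_r$ on a single smooth manifold $X$, where we identify the attaching links by smooth isotopies in $U$.

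The three auxiliary handles change the boundary by connected sum with a fixed rational homology sphere $P$, since their linking matrix has determinant $-2$. Thus $\partial X=Y(\m)\#P$, and $H_1(X;\Z)=0$.

Let $A_j\in H_2(X;\Z)$ be formed from a fixed $2$-chain in $Z$ bounded by $c_j$, the trace of the isotopy from $c_j$ to its stabilization, and the core of the handle. We have $A_j\cdot T=0$, because the Seifert surface of the trefoil lies in $Y$ and misses $c_j$. The trace of the isotopy has area zero, as it lies in $U$ and both of its boundary curves are Legendrian. The core also has area zero. Hence $[\omega_r]\cdot A_j$ is independent of $r$.

The group $H_2(X;\Z)$ is generated by the $A_j$, the three auxiliary classes, and $H_2(Z;\Z)$. It follows that $[\omega_r]$ is independent of $r$, which is condition (a) of Lemma~\ref{lem:fillings}.

By the rotation number formula \cite[Proposition 2.3]{Gom98}, the values on $A_j$ of the canonical classes of $\omega_r$ and $\omega_{r'}$ differ by $\pm2(r_j-r_j')$. This gives condition (b). Lemma~\ref{lem:fillings} and the connected sum formula now yield
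\[
\dim I^\#(Y(\m))\cdot\dim I^\#(P)\ \ge\ \frac12\prod_{j=1}^k(\tau_j+m_j).
\]
Neither $P$ nor the $\tau_j$ depend on $\m$, so the theorem follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write $L$ as a split union of non-split links $L_1,\ldots,L_t$. Each $L_i$ is an unknot or a connected sum of prime non-split links \cite{Has58}. The branched double cover of a prime non-split link is irreducible \cite[Proposition 5.1]{HN10}. Thus $\Sigma(L)$ is a connected sum of irreducible manifolds and $t-1$ copies of $S^1\times S^2$.

By Theorem~\ref{thm:MW}, we may use any diagram of $L$. Choose $D$ to be a union of diagrams $D_i$ of the $L_i$ lying in disjoint discs. We take each $D_i$ to be either a circle without crossings or a connected sum of diagrams of the prime summands of $L_i$.

Represent $\gamma$ by $x\in E(D)$, and let $\varepsilon_i(x)$ be the sum of the coefficients in $x$ of the edges of $D_i$. For $i\ge2$, let $S_i$ be a lift to $\Sigma(L)$ of the sphere enclosing $L_i$. The spheres $S_2,\ldots,S_t$ generate the spherical classes in $H_2(\Sigma(L))$. An arc joining two edges of the same $D_j$ can be chosen to miss all the enclosing spheres. An arc from $D_1$ to $D_i$ can be chosen to cross the $i$th sphere once and to miss the others. Therefore $S_i\cdot\gamma=\pm\varepsilon_i(x)$. Since $\sum_i\varepsilon_i(x)=0$, we must show that $x$ acts freely if and only if some $\varepsilon_i(x)$ is nonzero.

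Suppose that $\varepsilon_i(x)\ne0$. Summing the coefficients of the circles that come from $D_i$ defines $\varepsilon_i$ on each $V_v$. Let $\iota$ be contraction with $\varepsilon_i$ from the right. It commutes with merges. It also commutes with splits, because $\varepsilon_i(a_1-a_2)=0$ for the two circles produced by a split. So $\iota$ is a chain map, and it satisfies
\[
\iota(\omega\wedge x)+\iota(\omega)\wedge x=\varepsilon_i(x)\,\omega .
\]
On homology, the kernel of $x$ therefore equals its image, which means that $x$ acts freely.

Suppose instead that every $\varepsilon_i(x)$ is zero. In each of the four corners of each crossing of $D$, place a small arc joining the two adjacent edges. Call these disjoint arcs $b_1,\ldots,b_k$. Each $D_i$ is connected, so $x_1,\ldots,x_k$ span $\bigoplus_iE(D_i)$, which contains $x$. If $k=0$, then $x=0$ and it does not act freely. Assume then that $k\ge1$.

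Each arc belongs to the diagram of one prime summand, and the union of that summand with its arcs is connected. By Lemma~\ref{lem:parity}, for every $m$ we can choose $m_j\in\{m,m+1\}$ so that the bands turn each prime summand into a knot. The branched double cover of such a knot is a rational homology sphere. By Remark~\ref{rem:surgery}, it is obtained by surgery on an irreducible manifold as in Theorem~\ref{thm:growth}.

The manifold $\Sigma(L(\m))$ is the connected sum of these covers and $t-1$ copies of $S^1\times S^2$. Theorems~\ref{thm:growth} and~\ref{thm:Scaduto} give a constant $a>0$ such that
\[
\dim\Kh(L(\m);\F)\ \ge\ \dim I^\#(\Sigma(L(\m)))\ \ge\ a\,m^k
\]
for all large $m$. If $x$ acted freely, the left-hand side would be $O(m^{k-1})$ by Lemma~\ref{lem:upper}. Hence $x$ does not act freely.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
In the notation of the previous proof, there is an $x\in E(D)$ with some $\varepsilon_i(x)\neq0$ exactly when $t\ge2$.
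\end{proof}

\end{document}
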